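\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FOO}{\mathsf{FO}^1}
\newcommand{\CT}{\mathsf{C}^2}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\ML}[1]{\mathsf{ML}(#1)}
\newcommand{\Kn}{\mathbf{K}_n}
\newcommand{\Sn}{\mathbf{S5}_n}
\newcommand{\Kf}{\mathbf{Kf}_{*n}}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sB}{\mathfrak{B}}
\newcommand{\sC}{\mathfrak{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\ov}{\overline}

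\title{Monodic Modal Logic with Non-Rigid Designators:\\ Decidability by Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-rigid constants, definite descriptions and counting defeat the classical decidability proofs for monodic first-order modal logics. Artale, Hampson, Kontchakov, Mazzullo and Wolter showed that the monodic guarded fragment and the monodic two-variable fragment with counting nevertheless remain decidable over $\Kn$ and $\Sn$, with the complexity of their non-modal parts. They also proved decidability with transitive closure, for expanding domains and frames without infinite ascending chains. We give a short proof of these results that uses no quasimodels. The complexity bounds come from a translation into the non-modal fragment. Transitive closure is handled by using one step of the same translation to check inductive invariants.
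\end{abstract}

\section{Introduction}

Adding modal operators to a decidable fragment of first-order logic tends to destroy decidability, as Kripke showed for the monadic fragment~\cite{Kri}. The standard remedy is \emph{monodicity}: a modal operator may be applied only to a formula with at most one free variable~\cite{WZ,GKWZ}. The classical proofs for monodic fragments duplicate domain elements freely. They therefore fail for languages that can count, or can single out an element by a non-rigid constant or a definite description, and some such logics are indeed undecidable~\cite{HK}.

Positive results were obtained for the one-variable fragment with counting~\cite{Ham} and for description logics~\cite{AKMW}. The general result is due to Artale, Hampson, Kontchakov, Mazzullo and Wolter. It concerns the monodic languages $\ML{\Fr}$ with equality, non-rigid constants and closed definite descriptions, where $\Fr$ is the one-variable fragment $\FOO$, the two-variable fragment with counting $\CT$, or the guarded fragment $\GF$.

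\begin{theorem}[\cite{AHKMW}]\label{thm:main}
For every $n\geq 1$, validity has the following complexity. The entries in the first two rows are completeness results.
\begin{center}\upshape
\begin{tabular}{llccc}\toprule
frames & domains & $\ML{\FOO}$ & $\ML{\CT}$ & $\ML{\GF}$\\\midrule
$\Kn$, $\Sn$ & constant & co\textsc{NExpTime} & co\textsc{NExpTime} & \textsc{2ExpTime}\\
$\Kn$ & expanding & \textsc{PSpace} & co\textsc{NExpTime} & \textsc{2ExpTime}\\
$\Kf$ & expanding & \multicolumn{3}{c}{decidable and Ackermann-hard}\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\emph{The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}, in which the decision procedures for $\CT$ and $\GF$ are used as black boxes.} We do not revisit the undecidability results that~\cite{AHKMW} transfers from earlier work.

The proof in~\cite{AHKMW}, the only one we know of, passes through quasimodels with multisets of runs, then weak quasimodels, developed separately for $\Kn$ and $\Sn$, and then weak pre-quasimodels. For $\CT$, it extracts systems of linear equations from inside the \textsc{NExpTime} proof in~\cite{PHbook} and bounds their solutions. For $\Kf$, it alternately shrinks quasistates and cuts out parts of the frame, repairing the runs after each operation, and then bounds the length of controlled bad sequences.

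Our proof starts by restating all the cases as one problem about trees of first-order structures (Section~\ref{sec:spec}). It then has three steps.
\begin{itemize}
\item By symmetry, a diamond needs a witness for only one element of each type. So the existence of a tree of bounded height is expressed by a non-modal sentence of exponential length (Section~\ref{sec:trans}). This gives the bounds for $\GF$ and, with constant domains, for $\FOO$.
\item For $\CT$, we place the branches of the tree side by side and join neighbours by a bijection. This compresses the sentence to polynomial length (Section~\ref{sec:c2}).
\item For $\Kf$, a formula is unsatisfiable exactly when some inductive invariant, which only counts types, excludes it. An invariant is checked by one non-modal satisfiability test. We search for a model and for an invariant in parallel (Section~\ref{sec:tc}).
\end{itemize}

Several ingredients are borrowed. Surrogates and types are standard~\cite{WZ,GKWZ}. Exchanging two elements of the same type is the idea behind the weak quasimodels of~\cite[Section~5]{AHKMW}; we apply it to whole subtrees instead of runs. Enumerating downward-closed invariants is a method from verification, used by Blondin, Finkel and McKenzie~\cite{BFM}. The Ackermann lower bound follows the use of lossy machines in~\cite{KWZ,HK}. Our contribution is the translation, its compression, and its use for checking invariants.

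\section{Preliminaries}

We recall the languages of~\cite{AHKMW} and list the non-modal results on which our upper bounds rest.

\subsection{Syntax and Semantics}

Terms are variables, constants and definite descriptions $\iota x.\psi$. Formulas are built from atoms $P(\tau_1,\dots,\tau_k)$ and $\tau_1=\tau_2$ by Boolean connectives, quantifiers and diamonds $\Diamond_a$, where $a$ ranges over a finite set of modalities. Subformulas and the modal depth $\md(\varphi)$ take account of the formulas inside descriptions.

An \emph{interpretation} consists of a frame $(W,\{R_a\}_a)$ and, for each $w\in W$, a first-order structure with a non-empty domain $\Delta_w$. Domains are \emph{expanding}: $\Delta_w\subseteq\Delta_v$ whenever $wR_av$. They are \emph{constant} if they all coincide. The value of a constant depends on the world and may be undefined; if it is always defined, the interpretation is \emph{total}. At $w$, the term $\iota x.\psi$ denotes the unique element of $\Delta_w$ satisfying $\psi$, and is undefined if there is no such unique element. An atom with an undefined term is false. Quantifiers at $w$ range over $\Delta_w$, and $\Diamond_a\psi$ holds at $w$ if $\psi$ holds, under the same assignment, at some $v$ with $wR_av$.

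The class $\Kn$ consists of all frames with $n$ relations, and $\Sn$ of those with $n$ equivalence relations; for $\Sn$ we assume constant domains. A $\Kf$ frame is a $\Kn$ frame with an extra relation $R_*$, the transitive closure of the union of the other relations, such that there is no infinite chain $w_0R_*w_1R_*\cdots$.

\subsection{Monodic Fragments and Their First-Order Parts}

Throughout, $\Fr$ is one of the following fragments, each with equality and constants. In $\FOO$ there is one variable, and predicates have arity at most one. In $\CT$ there are two variables and quantifiers $\exists^{\geq k}$, with $k$ in binary, and predicates have arity at most two. In $\GF$, quantifiers have the form $\exists\vec x\,(\alpha\land\psi)$, for an atom $\alpha$ containing all free variables of $\psi$. A formula with one free variable can always be guarded by $x=x$.

The language $\ML{\Fr}$ adds to the formation rules of $\Fr$ the formulas $\Diamond_a\psi$ with at most one free variable and the terms $\iota x.\psi$ with no free variables. It is closed under negation, so we work with satisfiability instead of validity. We use the following facts.
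\begin{description}
\item[(F1)] Satisfiability in $\CT$ is \textsc{NExpTime}-complete~\cite{PH}.
\item[(F2)] $\GF$ has the finite model property, and its satisfiability problem is \textsc{2ExpTime}-complete~\cite{Gra}. For sentences of length $s$, with at most $k$ variables and arities at most $k$, it is decidable in time $2^{s^{O(k)}}$; see~\cite{Gra,CF} and~\cite[Proposition~3.5]{Hod}.
\item[(F3)] Satisfiability is decidable for $\CT$ extended by the quantifier $\exists^{<\aleph_0}$, `there are finitely many'. This is a special case of~\cite{BKT}.
\end{description}

\section{Reduction to Tree Specifications}\label{sec:spec}

In this section we remove descriptions, modal operators and the differences between frame classes.

An \emph{$\Fr$-specification} $\Sp$ over a finite signature $\sigma$ consists of
\begin{itemize}
\item an $\Fr$-sentence $\chi$;
\item a set $\Un\subseteq\sigma$ of unary predicates, with distinguished members $Z$ and $D_i,G_i$, for $1\le i\le m$;
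\item a propositional formula $\beta$ in the letters $U$ and $U'$, for $U\in\Un$;
\item a choice between constant and expanding domains.
\end{itemize}
We write $\sA,\sB$ for ordinary $\sigma$-structures with domains $A,B$. The \emph{type} of $e\in A$ is $\tp_\sA(e)=\{U\in\Un\mid e\in U^\sA\}$, and $\Tp$ is the set of all subsets of $\Un$. A pair $(t,t')$ of types evaluates $\beta$ by making $U$ true iff $U\in t$, and $U'$ true iff $U\in t'$. We write $\sA\to\sB$ if $A\subseteq B$ (for constant domains, $A=B$) and $(\tp_\sA(e),\tp_\sB(e))$ satisfies $\beta$ for all $e\in A$.

An \emph{$\Sp$-tree} is a rooted tree without infinite branches, whose nodes $w$ are labelled by models $\sA_w$ of $\chi$ so that
\begin{description}
\item[(coh)] $\sA_w\to\sA_v$, for every child $v$ of $w$;
\item[(sat)] if $e\in D_i^{\sA_w}$, then $e\in G_i^{\sA_v}$ for some child $v$ of $w$.
\end{description}
It is \emph{accepting} if $Z$ is non-empty at the root. A node may have infinitely many children.

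\begin{lemma}\label{lem:spec}
Fix one of $\Kn$, $\Sn$, $\Kf$ and a domain assumption. From $\varphi\in\ML{\Fr}$ one can compute in polynomial time an $\Fr$-specification $\Sp$, with the same domain assumption, such that $\varphi$ is satisfiable iff there is an accepting $\Sp$-tree, which for $\Kn$ and $\Sn$ is required to have height at most $\md(\varphi)$.
\end{lemma}

\begin{proof}
Replace each constant $c$ by $\iota x.P_c(x)$, for a fresh predicate $P_c$. This preserves satisfiability and lets us work with total interpretations. (To decide satisfiability in total interpretations, omit this replacement.)

Let $\Diamond_{a_i}\psi_i$, for $1\le i\le m$, be the modal subformulas of $\varphi$. Take a fresh unary \emph{surrogate} $S_i$ for each of them. For each description $\tau=\iota x.\psi_\tau$, take a fresh unary predicate $Q_\tau$ and a fresh constant $c_\tau$. We map subformulas $\psi$ to $\Fr$-formulas $\ov\psi$ as follows. The map commutes with connectives and quantifiers. It sends $\Diamond_{a_i}\psi_i$ to $S_i(y)$ if $y$ is its free variable, and to $\exists x\,S_i(x)$ if it has none. In an atom, it replaces each argument $\tau$ that is a description by $c_\tau$, and conjoins the sentence $\forall x\,(Q_\tau(x)\leftrightarrow x=c_\tau)$. Permuting variables if necessary, we call the free variable of $\psi_i$ or $\psi_\tau$ always $x$. Let
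\[
\chi_0\ =\ \bigwedge\nolimits_\tau\Bigl(\forall x\,\bigl(Q_\tau(x)\leftrightarrow\ov{\psi_\tau}\bigr)\land\bigl(\exists x\,Q_\tau(x)\to Q_\tau(c_\tau)\bigr)\Bigr).
\]
Under $\chi_0$, the sentence conjoined for $\tau$ holds iff exactly one element satisfies $\ov{\psi_\tau}$, and then $c_\tau$ is that element. Call a total interpretation \emph{proper} if every world satisfies $\chi_0$ and
\begin{equation}\label{eq:proper}
\forall x\,\bigl(S_i(x)\leftrightarrow\Diamond_{a_i}\ov{\psi_i}\bigr),\qquad\text{for }1\le i\le m.
\end{equation}
By induction, every subformula $\psi$ is equivalent to $\ov\psi$ in a proper interpretation. Moreover, every interpretation has a proper expansion: let $S_i$ and $Q_\tau$ be the extensions of $\Diamond_{a_i}\psi_i$ and $\psi_\tau$, and choose $c_\tau$ in $Q_\tau$ whenever possible. Let $\varphi_0$ be $\ov\varphi$ with its free variables replaced by fresh constants.

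For each modality $a\ne *$, take a proposition letter $p_a$, read as `this node is an $a$-child'. Define unary predicates $P_a$ by $p_a$, and $Z$ by $\varphi_0\land\bigwedge_a\neg p_a$. Define $D_i$, $G_i$ and $\beta_i$ by the table, in which $a=a_i$.
\begin{center}
\begin{tabular}{llll}\toprule
case & $D_i$ & $G_i$ & $\beta_i$\\\midrule
$\Kn$ or $\Kf$, $a\neq *$ & $S_i$ & $p_a\land\ov{\psi_i}$ & $G_i'\to S_i$\\[2pt]
$\Kf$, $a=*$ & $S_i$ & $(\bigvee_{b\ne *}p_b)\land(\ov{\psi_i}\lor S_i)$ & $G_i'\to S_i$\\[2pt]
$\Sn$ & $S_i\land\neg\ov{\psi_i}\land\neg p_a$ & $p_a\land\ov{\psi_i}$ & $P_a'\to(S_i\leftrightarrow S_i')$\\\bottomrule
\end{tabular}
\end{center}
Let $\Un$ consist of $Z$ and all $P_a,S_i,D_i,G_i$, and let $\beta=\bigwedge_i\beta_i$. The sentence $\chi$ is the conjunction of $\chi_0$, the definitions $\forall x\,(U(x)\leftrightarrow\cdots)$ just given and, for $\Sn$ only, the sentences $\forall x\,(\ov{\psi_i}\to S_i(x))$.

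\smallskip
$(\Rightarrow)$ Unravel an interpretation satisfying $\varphi$ at $w_0$. The nodes are the finite paths from $w_0$ along the relations $R_a$, $a\ne *$, and each path carries the structure of its last world. For $\Kn$ and $\Kf$, the new $R_a$ links a path to its extensions by one $a$-step. For $\Sn$, use only paths in which consecutive steps have different modalities; an $R_a$-class then consists of a path not ending in an $a$-step and all its extensions by one $a$-step. In each case, taking the last world is a bounded morphism, so $\varphi$ holds at the root.

For $\Kf$ the tree has no infinite branch. For $\Kn$ and $\Sn$, delete the paths longer than $\md(\varphi)$. They are more than $\md(\varphi)$ steps from the root, so $\varphi$ still holds there. Now take a proper expansion with $\varphi_0$ true at the root, and make $p_a$ true exactly at the paths ending in an $a$-step. Then $\chi$, \textbf{(coh)} and \textbf{(sat)} follow from~\eqref{eq:proper}, and $Z$ holds at the root.

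\smallskip
$(\Leftarrow)$ Given an accepting $\Sp$-tree, call an edge an \emph{$a$-edge} if its child end satisfies $p_a$. It suffices to define relations on the nodes so that~\eqref{eq:proper} holds.

For $\Kn$ and $\Kf$, let $R_a$ be the set of $a$-edges, for $a\ne *$. By \textbf{(coh)} and \textbf{(sat)}, an element is in $S_i$ at a node iff it is in $G_i$ at some child. For $a_i\neq *$, this is~\eqref{eq:proper}. For $a_i=*$, it says that $S_i$ satisfies the recursion $X\leftrightarrow\bigvee_{b\ne *}\Diamond_b(\ov{\psi_i}\lor X)$. So does $\Diamond_*\ov{\psi_i}$, and the solution is unique by well-founded induction.

For $\Sn$, let $R_a$ be the equivalence relation generated by the $a$-edges. Fix $i$, an element $e$ and an $R_a$-class, where $a=a_i$. By \textbf{(coh)}, $S_i(e)$ has the same truth value throughout the class. If $\ov{\psi_i}(e)$ holds somewhere in the class, this value is true, by $\chi$. Conversely, suppose it is true. The top node of the class falsifies $p_a$: it is either the root, where $Z$ holds, or is entered by an edge that is not an $a$-edge. So it satisfies $\ov{\psi_i}(e)$ or $D_i(e)$. In the latter case, \textbf{(sat)} gives a child in the class that satisfies $\ov{\psi_i}(e)$.
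\end{proof}

\section{From Trees to First-Order Sentences}\label{sec:trans}

Fix an $\Fr$-specification $\Sp$. Infinite branching cannot be avoided: over an infinite domain, $\forall x\,\Diamond P(x)\land\Box\exists^{\le1}x\,P(x)$ needs a separate successor for each element~\cite{AHKMW}. However, these successors can all be isomorphic copies of a single one. We show that finitely many originals always suffice.

A \emph{request} is a pair $r=(t,i)$ with $t\in\Tp$ and $1\le i\le m$. Let $I$ be the finite set of requests. We say that
\begin{itemize}
\item $\sA$ \emph{raises} $r$ if $D_i^\sA$ contains an element of type $t$;
\item $\sB$ \emph{answers} $r$ for $\sA$ if $\sA\to\sB$ and $G_i^\sB$ contains some $e\in A$ with $\tp_\sA(e)=t$.
\end{itemize}
Let $\Root_d$ be the class of root labels of $\Sp$-trees of height at most $d$, with $\Root_{-1}=\emptyset$, and let $\Root=\bigcup_{d\in\mathbb N}\Root_d$. These classes are closed under isomorphism.

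\begin{lemma}\label{lem:swap}
\textup{(a)} For $d\geq0$, we have $\sA\in\Root_d$ iff $\sA\models\chi$ and every request raised by $\sA$ is answered by a member of $\Root_{d-1}$.

\textup{(b)} The same equivalence holds with $\Root$ in place of both $\Root_d$ and $\Root_{d-1}$. The root label of every $\Sp$-tree is in $\Root$.
\end{lemma}

\begin{proof}
(a) The direction $(\Rightarrow)$ is immediate from \textbf{(coh)} and \textbf{(sat)}. For $(\Leftarrow)$, let $e\in D_i^\sA$. Take an $\Sp$-tree of height at most $d-1$ whose root label $\sB$ answers $(\tp_\sA(e),i)$. So $G_i^\sB$ contains some $e'\in A$ with $\tp_\sA(e')=\tp_\sA(e)$. Apply the transposition $\pi$ of $e$ and $e'$ to every structure in this tree. The domains all contain $A$ and so do not change. The result is an $\Sp$-tree with root label $\pi\sB$, and $e\in G_i^{\pi\sB}$. For all $u\in A$,
\[
\bigl(\tp_\sA(u),\tp_{\pi\sB}(u)\bigr)=\bigl(\tp_\sA(\pi u),\tp_\sB(\pi u)\bigr),
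\]
and hence $\sA\to\pi\sB$. Attach one such tree, for each pair $(e,i)$, to a new root labelled $\sA$.

(b) Since $I$ is finite, answers chosen in $\Root$ all lie in one $\Root_d$. So the first claim follows from~(a). The second follows from the first by well-founded induction on the tree.
\end{proof}

We now write Lemma~\ref{lem:swap} as a sentence. For each word $w\in I^*$, take a copy $\sigma^w$ of $\sigma$ and a unary predicate $E^w$. A structure $\sC$ \emph{displays} $\sA$ at $w$ if $E^w$ has extension $A$ and the symbols of $\sigma^w$ induce $\sA$ on this set.

For a $\sigma$-sentence $\lambda$, obtain $\lambda^w$ by passing to $\sigma^w$, relativising all quantifiers to $E^w$, and conjoining $\exists x\,E^w(x)$ and $E^w(c^w)$, for all constants $c\in\sigma$. Then $\sC\models\lambda^w$ iff $\sC$ displays a model of $\lambda$ at $w$. In $\GF$, relativisation keeps the old guards, after vacuous quantifiers are dropped.

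For $t\in\Tp$, let $t(x)$ be the conjunction of literals saying that $x$ has type $t$, and let $t^w(x)$ be its $\sigma^w$-copy conjoined with $E^w(x)$. Let $\beta^{w,v}(x)$ be $\beta$ with $U^w(x)$ for $U$ and $U^v(x)$ for $U'$. For $r=(t,i)$ and $v=wr$, let $\step_{w,r}(\lambda)$ be
\[
\exists x\,\bigl(t^w(x)\land D_i^w(x)\bigr)\ \to\ \lambda^v\land\forall x\,\bigl(E^w(x)\to E^v(x)\land\beta^{w,v}(x)\bigr)\land\exists x\,\bigl(t^w(x)\land G_i^v(x)\bigr).
\]
For constant domains, add $\forall x\,(E^v(x)\to E^w(x))$ to the conclusion. The sentence is vacuously true when $E^w$ is empty, and it has the following meaning.
\begin{description}
\item[(step)] If $\sC$ displays $\sA$ at $w$, then $\sC\models\step_{w,r}(\lambda)$ iff either $\sA$ does not raise $r$, or $\sC$ displays at $wr$ a model of $\lambda$ that answers $r$ for $\sA$.
\end{description}
Given $d\ge0$, put $\lambda_k=\chi$ for $k<d$ and $\lambda_d=\bot$, and define
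\[
T_d\ =\ \bigl(\chi\land\exists x\,Z(x)\bigr)^{\varepsilon}\ \land\ \bigwedge_{k\le d}\ \bigwedge_{w\in I^k}\ \bigwedge_{r\in I}\step_{w,r}(\lambda_k).
\]
This is an $\Fr$-sentence with the same variables and maximal arity as $\chi\land\exists x\,Z(x)$. It can be computed in time $2^{(|\Sp|+d)^{O(1)}}$.

\begin{lemma}\label{lem:trans}
There is an accepting $\Sp$-tree of height at most $d$ iff $T_d$ is satisfiable.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Choose $\sA_\varepsilon\in\Root_d$ with $Z$ non-empty. Whenever $\sA_w\in\Root_{d-|w|}$ has been chosen and raises $r$, use Lemma~\ref{lem:swap}(a) to choose an answer $\sA_{wr}\in\Root_{d-|w|-1}$. No request is raised when $|w|=d$. On the union of the domains, display each chosen $\sA_w$ at $w$, and make all other $E^w$ empty. By \textbf{(step)}, this gives a model of $T_d$.

$(\Leftarrow)$ Let $\sC\models T_d$. By \textbf{(step)}, Lemma~\ref{lem:swap}(a) and downward induction on $|w|\le d$, any model of $\chi$ that $\sC$ displays at $w$ is in $\Root_{d-|w|}$. Take $w=\varepsilon$.
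\end{proof}

\section{Decidability for Monodic Fragments over $\Kn$ and $\Sn$ Frames}

We prove the first two rows of Theorem~\ref{thm:main}. Given $\varphi$, let $\Sp$ be its specification and $d=\md(\varphi)$. By Lemmas~\ref{lem:spec} and~\ref{lem:trans}, $\varphi$ is satisfiable iff $T_d$ is.

As in~\cite{AHKMW}, the lower bounds are inherited from sublanguages. For $\CT$ and $\GF$ they are in \textbf{(F1)} and \textbf{(F2)}. Satisfiability of one-variable formulas over $\mathbf K_1$ and $\mathbf{S5}_1$ with constant domains is \textsc{NExpTime}-hard~\cite{Marx}, and propositional $\mathbf K_1$ is \textsc{PSpace}-hard~\cite{Lad}. So only the upper bounds need proof.

\subsection{One-Variable Fragment}

\begin{theorem}\label{thm:one}
In $\ML{\FOO}$, satisfiability over $\Kn$ and $\Sn$ is in \textup{\textsc{NExpTime}}, and satisfiable formulas have models of exponential size. Over $\Kn$ with expanding domains, it is in \textup{\textsc{PSpace}}.
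\end{theorem}

\begin{proof}
In a model of an $\FOO$-sentence $\lambda$, select the values of the constants and a witness for each true subformula $\exists x\,\psi$; note that such subformulas are sentences. If nothing is selected, select any element. Call this set of at most $|\lambda|$ elements a \emph{core}. By induction on subformulas, every substructure containing the core satisfies $\lambda$.

So if $T_d$ is satisfiable, it has a model with $s\le|T_d|$ elements, which can be guessed and checked in exponential time. The tree built from it in Lemmas~\ref{lem:trans} and~\ref{lem:swap} has height at most $d$, outdegree at most $ms$ and domains of size at most $s$. It thus has exponential size.

For expanding domains, take an accepting $\Sp$-tree of height at most $d$. Choose a core for $\chi\land\exists x\,Z(x)$ at the root and a core for $\chi$ at every other node. Restrict each label to the union of the cores of that node and its ancestors. Types are unchanged, and an element kept at a node is kept at its children. So the result is an accepting $\Sp$-tree with domains of polynomial size. An alternating algorithm guesses its root label $\sA$, universally picks $i$ and $e\in D_i^\sA$, guesses $\sB\models\chi$ with $\sA\to\sB$ and $e\in G_i^\sB$, and continues from $\sB$. It accepts if it reaches a structure with all $D_i$ empty within $d$ rounds. This takes alternating polynomial time, which equals \textsc{PSpace}.
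\end{proof}

\subsection{Guarded Fragment}

\begin{theorem}\label{thm:gf}
In $\ML{\GF}$, satisfiability over $\Kn$, with constant or expanding domains, and over $\Sn$ is in \textup{\textsc{2ExpTime}}.
\end{theorem}

\begin{proof}
The length $s$ of $T_d$ is exponential in $|\varphi|$, while its arities and number of variables are bounded by some $k=O(|\varphi|)$. So the time bound $2^{s^{O(k)}}$ of \textbf{(F2)} is doubly exponential in $|\varphi|$.
\end{proof}

\subsection{Two-Variable Fragment with Counting}\label{sec:c2}

Applying \textbf{(F1)} to $T_d$ would cost one exponential too many. But the conjuncts of $T_d$ along one branch have only polynomial total length, and different branches need to agree only on unary predicates. Such agreement can be enforced in $\CT$ along a bijection.

\begin{theorem}\label{thm:c2}
In $\ML{\CT}$, satisfiability over $\Kn$, with constant or expanding domains, and over $\Sn$ is polytime-reducible to satisfiability in $\CT$. It is therefore in \textup{\textsc{NExpTime}}.
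\end{theorem}

\begin{proof}
We may assume that $\sigma$ has only unary and binary predicates. Indeed, a proposition letter can be replaced by $\exists x\,P(x)$, for a fresh $P$. A constant $c$ can be replaced by a predicate $Q_c$ with $\exists^{=1}x\,Q_c(x)$, rewriting each atom $\alpha(c)$ as $\exists z\,(Q_c(z)\land\alpha(z))$, where $z\in\{x,y\}$ does not occur in $\alpha(c)$. By adding pairs $D_i,G_i$ with $D_i$ declared empty, we may also assume that $m$ is a power of two. Requests are then exactly the bit strings of length $\ell=|\Un|+\log_2m$.

A \emph{branch} is a word $b=r_0\cdots r_d\in I^{d+1}$. We read it as a number with $L=\ell(d+1)$ bits, most significant first, and write $b|k$ for $r_0\cdots r_{k-1}$. Let $\Phi_b$ be
\[
\bigl(\chi\land\exists x\,Z(x)\bigr)^{\varepsilon}\ \land\ \bigwedge_{k\le d}\step_{b|k,\,r_k}(\lambda_k),
\]
with every superscript $b|k$ on a predicate replaced by the number $k$. All the $\Phi_b$ now have the same signature. They differ only in the type $t$ and index $i$ used in each step. Take proposition letters $q_1,\dots,q_L$ for the bits of $b$. In the $k$th step, write $t^k(x)$ as $E^k(x)\land\bigwedge_{U\in\Un}(U^k(x)\leftrightarrow q_{k,U})$, where $q_{k,U}$ is the letter for the $U$-bit of $r_k$. Write $D^k_i(x)$ as $\bigvee_{j\le m}(\text{`$r_k$ has index $j$'}\land D^k_j(x))$, and treat $G^{k+1}_i(x)$ likewise. This gives one sentence $\Phi$, computable in polynomial time, that is equivalent to $\Phi_b$ when the $q_j$ are set to the bits of $b$.

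Fresh unary predicates $X_1,\dots,X_L$ give each element an \emph{address}. The elements with address $b$ induce a substructure, which we call \emph{slice} $b$. Let
\[
x\approx_k y\ =\ \bigwedge_{j\le\ell k}\bigl(X_j(x)\leftrightarrow X_j(y)\bigr),\qquad
\mathsf{succ}(x,y)\ =\ \bigwedge_{j\le L}\Bigl(\bigl(X_j(x)\leftrightarrow\neg X_j(y)\bigr)\leftrightarrow\bigwedge_{l>j}X_l(x)\Bigr).
\]
The first formula says that two addresses share their first $k$ requests. The second says that the address of $y$ is that of $x$ plus one, modulo $2^L$. Obtain $\Phi^*$ from $\Phi$ by replacing each $q_j$ with $X_j(x)$ and relativising every quantifier, whether on $x$ or on $y$, to $x\approx_{d+1}y$. By induction on subformulas, if both $x$ and $y$ are assigned elements of slice $b$, then $\Phi^*$ holds iff slice $b$ satisfies $\Phi_b$.

Put $\Un^k=\{E^k\}\cup\{U^k\mid U\in\Un\}$. For a fresh binary predicate $N$, let $\Psi$ be the conjunction of
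\begin{gather}
\forall x\forall y\,(x\approx_{d+1}y\to\Phi^*),\label{eq:slices}\\
\forall x\,\exists^{=1}y\,N(x,y)\ \land\ \forall y\,\exists^{=1}x\,N(x,y)\ \land\ \forall x\forall y\,\bigl(N(x,y)\to\mathsf{succ}(x,y)\bigr),\label{eq:bij}\\
\bigwedge_{k\le d}\ \bigwedge_{P\in\Un^k}\forall x\forall y\,\bigl(N(x,y)\land x\approx_k y\to(P(x)\leftrightarrow P(y))\bigr).\label{eq:agree}
\end{gather}
This $\CT$-sentence is computable in polynomial time. We show that $T_d$ is satisfiable iff $\Psi$ is.

\smallskip
$(\Rightarrow)$ Let $\sC\models T_d$. For each branch $b$, let slice $b$ be a disjoint copy of $\sC$ in which the predicates with superscript $k$ are interpreted as those with superscript $b|k$. Let $N$ send each element to its copy in slice $b+1$, modulo $2^L$. Then \eqref{eq:slices}--\eqref{eq:agree} hold.

\smallskip
$(\Leftarrow)$ Take a model of $\Psi$. By~\eqref{eq:bij}, $N$ maps slice $b$ bijectively onto slice $b+1$, for all $b<2^L-1$. Identify the domains of all slices along these bijections. By~\eqref{eq:slices}, we obtain structures $\sC_b\models\Phi_b$ with a common non-empty domain. For $w\in I^k$ with $k\le d$, the branches with prefix $w$ form an interval of numbers. So, by~\eqref{eq:agree}, their structures all agree on $\Un^k$.

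For each word $w$ of length $k\le d+1$, pick a branch $b_w$ with prefix $w$, and interpret $E^w$ and $\sigma^w$ as $E^k$ and $\sigma^k$ in $\sC_{b_w}$. The first conjunct of $T_d$ holds because $\sC_{b_\varepsilon}\models\Phi_{b_\varepsilon}$. A conjunct $\step_{w,r}(\lambda_k)$ mentions only symbols with superscript $wr$, together with $E^w$ and the $U^w$. The structures $\sC_{b_w}$ and $\sC_{b_{wr}}$ agree on the latter. So the conjunct holds because $\sC_{b_{wr}}\models\Phi_{b_{wr}}$.
\end{proof}

\section{Decidability with Transitive Closure in Expanding Domains}\label{sec:tc}

We turn to the last row of Theorem~\ref{thm:main}. Let $\Sp$ be an $\Fr$-specification with expanding domains, where $\Fr$ is $\CT$ or $\GF$; this covers $\FOO$ as well. By Lemmas~\ref{lem:swap}(b) and~\ref{lem:trans}, an accepting $\Sp$-tree exists iff some $T_d$ is satisfiable. We need a certificate for the opposite case.

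\subsection{Inductive Invariants}

For $\CT$, let $\mathbb K=\mathbb N\cup\{\aleph_0\}$ and call a structure \emph{small} if it is countable. For $\GF$, let $\mathbb K=\mathbb N$ and call a structure \emph{small} if it is finite. Let $\#\sA$ be the vector giving the number of elements of each type in $\sA$, so that $\#\sA\in\mathbb K^{\Tp}$ for small $\sA$. Vectors are ordered componentwise. For a finite set $M\subseteq\mathbb K^{\Tp}$, define
\[
\theta_M\ =\ \neg\exists x\,Z(x)\ \land\bigwedge_{\boldsymbol n\in M}\ \bigvee_{t\in\Tp}\exists^{<\boldsymbol n(t)}x\;t(x),
\qquad\quad
\fail_M\ =\ (\chi\land\neg\theta_M)^{\varepsilon}\land\bigwedge_{r\in I}\step_{\varepsilon,r}(\theta_M).
\]
Thus $\sA\models\theta_M$ iff $Z^\sA$ is empty and no $\boldsymbol n\in M$ satisfies $\boldsymbol n\le\#\sA$. By \textbf{(step)}, $\fail_M$ is satisfiable iff some model of $\chi$ violates $\theta_M$ although all the requests it raises are answered by models of $\theta_M$.

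\begin{lemma}\label{lem:test}
It is decidable whether $\fail_M$ is satisfiable. If it is, it has a small model.
\end{lemma}

\begin{proof}
For $\CT$, decidability is by \textbf{(F3)}. A countable elementary substructure of a model is again a model, since it preserves whether each $t^w(x)$ defines a finite set.

For $\GF$, write $\fail_M$ as a positive Boolean combination of $\GF$-sentences and sentences $\exists^{\ge k}x\,t^w(x)$ and $\exists^{\le k}x\,t^w(x)$, with $k\in\mathbb N$. Using fresh constants for each occurrence, replace these by
\[
\bigwedge_{1\le j\le k}t^w(c_j)\land\bigwedge_{1\le j<l\le k}c_j\ne c_l
\qquad\text{and}\qquad
\forall x\,\Bigl(t^w(x)\to\bigvee_{1\le j\le k}x=c_j\Bigr),
\]
respectively. The models of $\fail_M$ are exactly the reducts of the models of the resulting $\GF$-sentence. Both claims follow from \textbf{(F2)}.
\end{proof}

\begin{lemma}\label{lem:inv}
There is no accepting $\Sp$-tree iff $\fail_M$ is unsatisfiable for some finite $M\subseteq\mathbb K^{\Tp}$.
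\end{lemma}

\begin{proof}
$(\Leftarrow)$ In an $\Sp$-tree, the requests of a node are answered by its children. As $\fail_M$ is unsatisfiable, a node satisfies $\theta_M$ whenever all its children do. By well-founded induction the root satisfies $\theta_M$, so the tree is not accepting.

$(\Rightarrow)$ The set
\[
V=\{\boldsymbol n\in\mathbb K^{\Tp}\mid\boldsymbol n\le\#\sB\text{ for some }\sB\in\Root\}
\]
is downward closed. Since $\mathbb K$ is well-ordered, Dickson's Lemma applies to $\mathbb K^{\Tp}$. So the complement of $V$ is the upward closure of a finite set $M$. A small structure $\sA$ then satisfies $\theta_M$ iff $Z^\sA$ is empty and $\#\sA\in V$.

Suppose $\fail_M$ is satisfiable, and take a small model. At $\varepsilon$, it displays a small $\sA\models\chi\land\neg\theta_M$. Each request $r$ raised by $\sA$ is answered by a small $\sB\models\theta_M$. Since $\#\sB\in V$, there is a type-preserving injection of $\sB$ into some $\sB'\in\Root$. After renaming the elements of $\sB'$, we may assume that this injection is an inclusion. Then $A\subseteq B\subseteq B'$, and each element of $A$ has the same type in $\sB'$ as in $\sB$. As domains may expand, $\sB'$ also answers $r$ for $\sA$.

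By Lemma~\ref{lem:swap}(b), $\sA\in\Root$. Hence $\#\sA\in V$, and $Z^\sA$ is empty because there is no accepting tree. So $\sA\models\theta_M$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:kf}
For expanding domains, the existence of an accepting $\Sp$-tree is decidable. Hence so is $\Kf$-satisfiability in $\ML{\CT}$ and in $\ML{\GF}$.
\end{theorem}

\begin{proof}
Search in parallel for a number $d$ such that $T_d$ is satisfiable and for a finite set $M$ such that $\fail_M$ is unsatisfiable. Each test is effective, by \textbf{(F1)}, \textbf{(F2)} and Lemma~\ref{lem:test}. The first search succeeds iff there is an accepting tree. By Lemma~\ref{lem:inv}, the second succeeds iff there is none. The claim about $\Kf$ follows by Lemma~\ref{lem:spec}.
\end{proof}

\begin{remark}
Some non-modal result about finiteness, such as \textbf{(F3)}, is implicit in the theorem itself. Let $\eta$ be $\exists x\,P(x)\to\Diamond_a\top\land\forall x\,(P(x)\land x\ne c\to\Box_aP(x))$. A $\CT$-sentence $\lambda$ not containing $c$ has a model with $P$ finite iff $\lambda\land\eta\land\Box_*\eta$ is $\Kf$-satisfiable.
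\end{remark}

\subsection{Lower Bound}

A \emph{lossy counter machine} has finitely many states, counters and rules $(q,\mathit{op}_j,q')$, where $\mathit{op}_j$ increments, decrements or zero-tests counter $j$. Counters may decrease before and after each operation. So a rule leads from $(q,\boldsymbol u)$ to $(q',\boldsymbol u')$, for vectors $\boldsymbol u,\boldsymbol u'$ over $\mathbb N$, iff $u'_l\le u_l$ for all $l\ne j$ and, respectively,
\begin{equation}\label{eq:lossy}
u_j'\le u_j+1,\qquad u_j'+1\le u_j,\qquad\text{or}\qquad u_j'=0.
\end{equation}
It is Ackermann-hard to decide whether a given state $q_f$ is reachable from $(q_0,\boldsymbol 0)$~\cite{Sch}.

\begin{theorem}\label{thm:hard}
For expanding domains, $\Kf$-satisfiability in $\ML{\FOO}$ is Ackermann-hard.
\end{theorem}

\begin{proof}
We run the machine backwards along one modality $\Diamond=\Diamond_a$, $a\ne*$. States are proposition letters, and counter $j$ is the cardinality of a unary predicate $C_j$. Let $\mathsf{keep}_j$ be $\forall x\,(C_j(x)\to\Box C_j(x))$. For the three operations, let $[\mathit{op}_j]$ be, respectively,
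\[
\forall x\,\bigl(C_j(x)\land x\ne c\to\Box C_j(x)\bigr),\qquad
\mathsf{keep}_j\land\exists x\,\bigl(\neg C_j(x)\land\Box C_j(x)\bigr),\qquad
\neg\exists x\,C_j(x).
\]
Let $\xi$ say that exactly one state letter is true and that
\[
\Bigl(q_0\land\bigwedge_j\neg\exists x\,C_j(x)\Bigr)\ \lor\bigvee_{(q,\mathit{op}_j,q')}\Bigl(q'\land\Diamond q\land[\mathit{op}_j]\land\bigwedge_{l\ne j}\mathsf{keep}_l\Bigr).
\]
We claim that $q_f\land\xi\land\Box_*\xi$ is satisfiable iff $q_f$ is reachable.

$(\Rightarrow)$ While the first disjunct fails, pick a true disjunct and move to a witness of its $\Diamond q$. There are no infinite chains, so we arrive at $(q_0,\boldsymbol 0)$. Read backwards, the cardinalities along this path obey $u_l'\le u_l$ for $l\neq j$, and~\eqref{eq:lossy}. So they are finite and form a run ending in $q_f$.

$(\Leftarrow)$ Arrange the configurations of a run in a chain, in reverse order, with constant domain $\mathbb N$. At $(q',\boldsymbol u')$, make $q'$ the true state letter and put $C_j=\{e\mid e<u'_j\}$. If this configuration arose from $(q,\boldsymbol u)$ by incrementing counter $j$, let $c$ denote $u_j$ there. Then $\xi$ holds everywhere and $q_f$ holds at the first world.
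\end{proof}

Since $\ML{\FOO}$ is contained in the other two languages, this completes the proof of Theorem~\ref{thm:main}.

\section{First-Order Temporal Logic}

In~\cite{AHKMW}, the result for $\Kf$ is transferred, by a further reduction, to finite strict linear orders with the diamonds `next' and `eventually'. In our setting, this only needs one more row in the table of Lemma~\ref{lem:spec}.

\begin{theorem}[\cite{AHKMW}]
For expanding domains, satisfiability over finite strict linear orders is decidable in $\ML{\CT}$ and in $\ML{\GF}$.
\end{theorem}

\begin{proof}
Define $Z$ by $\varphi_0$, $D_i$ by $S_i$, and $G_i$ by $\top$. Add to $\Un$ a predicate $H_i$, defined by $\ov{\psi_i}$ for `next' and by $\ov{\psi_i}\lor S_i$ for `eventually'. Let $\beta_i$ be $S_i\leftrightarrow H_i'$. A proper linear interpretation starting at a world satisfying $\varphi_0$ is an accepting tree with one branch. Conversely, take any maximal branch of an accepting tree. It is finite, and by \textbf{(sat)} all $S_i$ are empty at its last node. By \textbf{(coh)} and backward induction, \eqref{eq:proper} holds along the branch. Now apply Theorem~\ref{thm:kf}.
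\end{proof}

\section{Discussion}

The argument uses little about the first-order fragment. Lemmas~\ref{lem:spec}--\ref{lem:trans} need only constants and equality, closure under Boolean operations and relativisation, and quantification of formulas with one free variable. They give decidability over $\Kn$ and $\Sn$ for any decidable fragment with these features. For $\Kf$, one must also decide the cardinality statements in $\fail_M$.

The parallel search in Theorem~\ref{thm:kf} gives no explicit bound on its running time. The controlled bad sequences used in~\cite{AHKMW} may be the better starting point for an upper bound matching Theorem~\ref{thm:hard}.

\end{document}
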